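\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eo}{\mathcal{E}^{\circ}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\underline{\mathrm{Ext}}^1}

\begin{document}

\title{Elliptic curves and class invariants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a Dedekind ring $R$ with fraction field $K$, and put $S=\Spec(R)$.
Let $\E$ be the N\'eron model of an elliptic curve $E$ over $K$, and let
$\E^t$ be that of the dual curve. Their identity components are written
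$\Eo$ and $\E^{t,\circ}$. If $E$ has good reduction everywhere, dividing
a point of $\E^t(S)$ by an integer $m>0$ produces a torsor under the
Cartier dual of $\E[m]$. A construction of Waterhouse \cite{W} records
the Galois module structure of this torsor as a line bundle on $\E[m]$.
The resulting map
\[
\psi:\E^t(S)\longrightarrow\pic(\E[m])
\]
is the class-invariant homomorphism of Taylor \cite{T}.

For $m$ prime to $6$, this map kills the torsion points. The result is
due to Srivastav and Taylor \cite{ST} for curves with complex
multiplication over number fields, to Agboola \cite{A2} without complex
multiplication, and to Pappas \cite{P} over an arbitrary base. Gillibert
\cite{G1,G2} extended both the construction and the result to semistable
reduction. We give a short proof of his theorem
\cite[Th\'eor\`eme 1.1]{G2}. The maps that appear in it are defined in
\S\ref{def}.

\begin{thm}\label{main}
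Assume that $E$ has semistable reduction, and let $m>0$ be prime to $6$.
Then every torsion point lies in the kernel of the class-invariant
homomorphisms
\[
\E^t(S)\longrightarrow H^1(S,\Hom_S(\Eo[m],\gm))
\stackrel{\pi}{\longrightarrow}\pic(\Eo[m])
\]
and
\[
\E^{t,\circ}(S)\longrightarrow H^1(S,\Hom_S(\E[m],\gm))
\stackrel{\pi}{\longrightarrow}\pic(\E[m]).
\]
\end{thm}

In \cite{G2}, where $R$ is assumed excellent, this is deduced from
\cite[Th\'eor\`eme 4.1]{G1}, which is proved by adapting the method of
Pappas. That proof normalizes $S$ in the field of $6$-torsion points,
enlarges the semistable model by a theorem of Moret-Bailly so that these
points become sections, and works with translates of the Poincar\'e
divisor. A norm argument brings the conclusion back to $S$.

Our proof needs no extension of $K$, change of model, auxiliary point or
norm. Let $h(z)$ be the class of the pull-back, along a point $z$, of the
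ideal of the zero section. Gluing over two open sets shows that
\[
h(4z)-2h(2z)+h(z)=0
\]
when $z$ has odd order (Lemma \ref{key}). The pull-back
$\langle x,y\rangle$ of the Poincar\'e bundle along $(x,y)$ is a signed
sum of values of $h$, and it is bilinear. On points of odd order it is
therefore killed by $16-8+1=9$. The precise statement, from which Theorem
\ref{main} follows at once, does not require semistability.

\begin{thm}\label{bound}
Let $E$ have arbitrary reduction, and let $T$ be an $S$-scheme. Let
$x,y\in\E(T)$ be killed by an integer $n>0$, and suppose that one of them
lies in $\Eo(T)$. Then, for every integer $a$ prime to $n$,
\[
(a^2-1)^2\,\langle x,y\rangle=0\quad\text{in }\pic(T).
\]
\end{thm}

The new step is Lemma \ref{key} and its use. The other two lemmas are
known in substance, and we include their proofs. Lemma \ref{poincare} is
the classical formula for the Poincar\'e bundle, of which a semistable
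version is in \cite[\S4.2]{G1}. Lemma \ref{geom} is Agboola's geometric
description of $\psi$ \cite{A1}, for which we follow the argument of
\cite[Lemme 3.2]{G1}.

\begin{rmk}
The paper \cite{G2} also deduces from Agboola and Pappas \cite{AP} an
injectivity statement for a metrized version of $\psi$. That statement is
independent of Theorem \ref{main} and is not treated here.
\end{rmk}

\section{Line bundles on the N\'eron model}

In this section the reduction of $E$ is arbitrary. Picard groups are
written additively. Since $\E$ is smooth and separated of relative
dimension one, its zero section $e:S\to\E$ is a closed immersion defined
by an invertible ideal $\I$. For an $S$-scheme $T$ and $z\in\E(T)$, we put
\[
h(z)=[z^*\I]\in\pic(T).
\]

\subsection{The ideal of the zero section}

We use two standard facts. The map $[a]$ acts on the cotangent space at
the origin as multiplication by $a$, and $[n]$ is \'etale over $S[1/n]$
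(see \cite[\S7.3, Lemma 2]{BLR}).

\begin{lem}\label{key}
Let $z\in\E(T)$ be killed by $n>0$, and let $a$ be prime to $n$. Then
\[
h(a^2z)-2h(az)+h(z)=0.
\]
\end{lem}

\begin{proof}
It suffices to treat the universal case, where $T=\E[n]$ and $z$ is the
inclusion. Then $[a]$ induces an automorphism $\sigma$ of $T$. As
$[a]\circ e=e$, pulling back functions gives a map $[a]^*\I\to\I$. Its
restriction to $T$ is a section $u$ of the line bundle
\[
\M=(\I\otimes[a]^*\I^{-1})|_T.
\]
The classes of $\M$ and $\sigma^*\M$ are $h(z)-h(az)$ and
$h(az)-h(a^2z)$, so we must show that $\M\simeq\sigma^*\M$. Put
\[
U=T\setminus e(\Spec(R/aR)),\qquad V=e(S[1/n]).
\]
These two sets cover $T$, because $a$ and $n$ are coprime.

The set $U$ is open and stable under $\sigma$, and $u$ generates $\M$ on
it. Indeed, if $t\in T$ lies outside $e(S)$, then so does $\sigma(t)$,
and near $t$ the map $[a]^*\I\to\I$ sends the generator $1$ to the
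generator $1$. If $t=e(s)$, the fibre of this map at $t$ is the action of
$[a]$ on the cotangent space of $\E_s$ at the origin. This is
multiplication by $a$, which is invertible when $t\in U$. Hence
$u\mapsto\sigma^*u$ defines an isomorphism $\M\simeq\sigma^*\M$ over $U$.

Over $S[1/n]$ the scheme $T$ is \'etale, so its section $e$ is an open
immersion there. Thus $V$ is open, and $\sigma$ is the identity on the
open subscheme $V$. This gives a tautological isomorphism
$\M\simeq\sigma^*\M$ over $V$, which also sends $u$ to $\sigma^*u$.

Since $u$ generates $\M$ on $U\cap V$, the two isomorphisms agree there,
and they glue.
\end{proof}

\begin{rmk}
The section $u$ is essentially the $a$-division polynomial. The lemma has
a familiar counterpart for $\gm$ over $\mathbf{Z}$. There
$u=1+X+\dots+X^{a-1}$ generates the Swan module $(a,X-1)$ of
$\mathbf{Z}[X]/(X^n-1)$, and $\sigma^*u/u$ is one of the group ring units
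studied by Hoechsmann \cite{H}.
\end{rmk}

\subsection{The Poincar\'e biextension}

We identify $E^t$ with $E$, and hence $\E^t$ with $\E$, by the principal
polarization attached to $L=\I^{-1}|_E$. The Poincar\'e bundle on
$E\times_KE$ is then
\begin{equation}\label{generic}
(p_1+p_2)^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1},
\end{equation}
where $p_1,p_2$ are the projections \cite[\S\S8 and 13]{Mu}.

From now on $(A,A')$ is one of the pairs $(\Eo,\E)$ and $(\E,\Eo)$. Since
one of the two groups has connected fibres, the Poincar\'e biextension
extends uniquely to a biextension $W$ of $(A,A')$ by $\gm$
\cite[expos\'e VIII, 7.1 and 7.2]{SGA7}. This is the biextension used to
define $\psi$. For $x\in A(T)$ and $y\in A'(T)$, let
\[
\langle x,y\rangle\in\pic(T)
\]
be the class of the $\gm$-torsor $(x,y)^*W$. The two partial group laws
of $W$ make this symbol additive in each variable.

\begin{lem}\label{poincare}
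For $x\in A(T)$ and $y\in A'(T)$, we have
\[
\langle x,y\rangle=h(x)+h(y)-h(x+y)-h(0).
\]
\end{lem}

\begin{proof}
We treat $(A,A')=(\Eo,\E)$; for the other pair, exchange the roles of $x$
and $y$. We may assume that $T=\Eo\times_S\E$ and that $x,y$ are the
projections. Then $T$ is noetherian, regular and integral. Let
$c\in\pic(T)$ be the difference of the two sides. By \eqref{generic}, $c$
vanishes on the generic fibre, so it is represented by a linear
combination of irreducible components of closed fibres $T_s$.

As $\Eo_s$ is geometrically integral, each such component is
$\Eo_s\times C=y^*C$ for some component $C$ of $\E_s$. Thus $c=y^*c_0$
with $c_0\in\pic(\E)$. Both sides of the formula vanish when $x=0$, so
restricting to $e(S)\times_S\E$ gives $c_0=0$.
\end{proof}

\section{The class-invariant homomorphism}

In this section $E$ is semistable and $m>0$ is any integer. Let
$G=A[m]$, let $i:G\to A$ be the inclusion, and let $\varphi:A\to B=A/G$
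be the quotient map.

\subsection{Definition}\label{def}

We recall from \cite[\S\S2.1, 3.1 and 3.2]{G2} what the maps in Theorem
\ref{main} are. Sheaves are taken on the category of flat $S$-schemes
with the fppf topology. Write $G^*=\Hom_S(G,\gm)$.

A point $p\in A'(S)$ gives an extension
$\Omega_p=(\mathrm{id}_A\times p)^*W$ of $A$ by $\gm$. The first map
sends $p$ to the coboundary $\delta(\Omega_p)\in H^1(S,G^*)$ for the
exact sequence
\[
0\longrightarrow G^*\longrightarrow\Ext_S(B,\gm)
\stackrel{\varphi^*}{\longrightarrow}\Ext_S(A,\gm)\longrightarrow0.
\]
In other words, the torsor $\delta(\Omega_p)$ is the fibre of $\varphi^*$
above $\Omega_p$.

The sheaf $G^*$ is the automorphism sheaf of the split extension of $G$
by $\gm$. Twisting that extension by a $G^*$-torsor $Z$ gives the
extension whose sheaf of splittings is $Z$. The class of its underlying
$\gm$-torsor is $\pi(Z)\in\pic(G)$. Finally,
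$\psi(p)=\pi(\delta(\Omega_p))$.

\subsection{Geometric description}

We regard $i$ and $p$ as $G$-valued points of $A$ and $A'$. The sign
below depends only on the convention for connecting homomorphisms and
plays no role.

\begin{lem}\label{geom}
For every $p\in A'(S)$, we have $\psi(p)=\pm\langle i,p\rangle$ in
$\pic(G)$.
\end{lem}

\begin{proof}
Let $Z$ be the sheaf of splittings of $i^*\Omega_p$. Locally $\Omega_p$
comes from $B$, so $Z$ has local sections and is a $G^*$-torsor. By
definition, $\pi(Z)$ is the class of $i^*\Omega_p$, which is
$\langle i,p\rangle$.

A local splitting $s$ yields an extension $\Omega_p/s(G)$ of $B$ by $\gm$
whose pull-back to $A$ is $\Omega_p$. This defines a map
$Z\to\delta(\Omega_p)$. Multiplying $s$ by a character $\chi$ adds to
$\Omega_p/s(G)$ the push-out of $0\to G\to A\to B\to0$ along $\chi^{-1}$.
The map is therefore $G^*$-equivariant up to sign, and
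$\delta(\Omega_p)=\pm[Z]$ in $H^1(S,G^*)$.
\end{proof}

\section{Applications}

We can now prove the two theorems stated in the introduction.

\subsection{An annihilator for the pairing}

\begin{proof}[Proof of Theorem \ref{bound}]
The points $x$, $y$, $x+y$ and $0$ are all killed by $n$. Applying Lemma
\ref{key} to each of them and using Lemma \ref{poincare}, we get
\[
\langle a^2x,a^2y\rangle-2\langle ax,ay\rangle+\langle x,y\rangle=0.
\]
By bilinearity, the left side is $(a^4-2a^2+1)\langle x,y\rangle$.
\end{proof}

\subsection{Vanishing on torsion points}

\begin{proof}[Proof of Theorem \ref{main}]
The two homomorphisms correspond to the two choices of $(A,A')$. Let
$p\in A'(S)$ be a torsion point, and choose $k\geq0$ such that $2^kp$ has
odd order. The point $i\in A(G)$ is killed by the odd integer $m$.
Theorem \ref{bound} with $a=2$ gives
\[
9\cdot2^k\langle i,p\rangle=9\langle i,2^kp\rangle=0.
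\]
We also have $m\langle i,p\rangle=\langle mi,p\rangle=0$. As $m$ is prime
to $6$, it follows that $\langle i,p\rangle=0$. Hence $\psi(p)=0$ by
Lemma \ref{geom}.
\end{proof}

\begin{rmk}
Take $T=\Eo[n]\times_S\E[n]$, with $x$ and $y$ the projections. The class
$\langle x,y\rangle$ is killed by $n$, and by $9$ if $n$ is odd. For $n$
prime to $6$, the torsor underlying $W$ is thus trivial on $T$. This is
\cite[Th\'eor\`eme 5.1]{G2}, with no hypothesis of semistability or
excellence.
\end{rmk}

\begin{rmk}
Theorem \ref{main} can fail for even $m$ (see \cite{BK}). However,
$576\,\psi(p)=0$ for every $m$ and every torsion point $p$. To see this,
split $i$ and $p$ into their $2$-primary and odd parts. The mixed terms
of $\langle i,p\rangle$ vanish by bilinearity. By Theorem \ref{bound},
the odd term is killed by $9$ (take $a=2$) and the $2$-primary term by
$64$ (take $a=3$).
\end{rmk}

\begin{thebibliography}{SGA 7}

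\bibitem[A1]{A1} \textsc{A. Agboola}, \textit{A geometric description of
the class invariant homomorphism}, J. Th\'eor. Nombres Bordeaux
\textbf{6} (1994), 273--280.

\bibitem[A2]{A2} \textsc{A. Agboola}, \textit{Torsion points on elliptic
curves and Galois module structure}, Invent. Math. \textbf{123} (1996),
105--122.

\bibitem[A-P]{AP} \textsc{A. Agboola} and \textsc{G. Pappas}, \textit{On
arithmetic class invariants}, Math. Ann. \textbf{320} (2001), 339--365.

\bibitem[B-K]{BK} \textsc{W. Bley} and \textsc{M. Klebel}, \textit{An
infinite family of elliptic curves and Galois module structure}, Pacific
J. Math. \textbf{185} (1998), no.~2.

\bibitem[BLR]{BLR} \textsc{S. Bosch}, \textsc{W. L\"utkebohmert} and
\textsc{M. Raynaud}, \textit{N\'eron Models}, Ergeb. Math. Grenzgeb. (3),
vol.~21 (Springer, 1990).

\bibitem[G1]{G1} \textsc{J. Gillibert}, \textit{Invariants de classes :
le cas semi-stable}, Compositio Math. \textbf{141} (2005), 887--901;
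arXiv:math/0304110.

\bibitem[G2]{G2} \textsc{J. Gillibert}, \textit{Vari\'et\'es
ab\'eliennes et invariants arithm\'etiques}, Ann. Inst. Fourier
\textbf{56} (2006), 277--297; arXiv:math/0401445.

\bibitem[SGA 7]{SGA7} \textsc{A. Grothendieck}, \textit{Groupes de
monodromie en g\'eom\'etrie alg\'ebrique}, Lecture Notes in Mathematics,
vol.~288 (Springer, 1972).

\bibitem[H]{H} \textsc{K. Hoechsmann}, \textit{Constructing units in
commutative group rings}, Manuscripta Math. \textbf{75} (1992), 5--23.

\bibitem[Mu]{Mu} \textsc{D. Mumford}, \textit{Abelian Varieties} (Oxford
University Press, 1970).

\bibitem[P]{P} \textsc{G. Pappas}, \textit{On torsion line bundles and
torsion points on abelian varieties}, Duke Math. J. \textbf{91} (1998),
215--224.

\bibitem[S-T]{ST} \textsc{A. Srivastav} and \textsc{M. J. Taylor},
\textit{Elliptic curves with complex multiplication and Galois module
structure}, Invent. Math. \textbf{99} (1990), 165--184.

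\bibitem[T]{T} \textsc{M. J. Taylor}, \textit{Mordell--Weil groups and
the Galois module structure of rings of integers}, Illinois J. Math.
\textbf{32} (1988), 428--452.

\bibitem[W]{W} \textsc{W. C. Waterhouse}, \textit{Principal homogeneous
spaces and group scheme extensions}, Trans. Amer. Math. Soc. \textbf{153}
(1971), 181--189.

\end{thebibliography}

\end{document}
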